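\documentclass[12pt,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\Res}{Res}
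\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cas}{Cas}

\title[Eigenvalues of $p$-adic random matrices in all extensions]{Multiple $q$-series for the eigenvalues of $p$-adic random matrices in all finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate all limiting correlation functions of the eigenvalues of a Haar random matrix over $\Z_p$, for any number of eigenvalues in any finite extensions of $\Q_p$, tame or wild. The answers are explicit multiple $q$-series, obtained from a reduction formula for joint moments of determinants that already holds for matrices of finite size. In particular, the density in an extension of prime degree $\ell$ is an $(\ell-1)$-fold series, which for $\ell=2$ returns the formulas of Shen and Van Peski.
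\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local statistics of the eigenvalues of a large random $p$-adic matrix. Fix a prime $p$, let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$, and put $|\cdot|=p^{-v(\cdot)}$. Let $A_n$ be distributed according to the additive Haar measure on $\Mat_n(\Z_p)$. Given finite extensions $K_1,\ldots,K_k$ of $\Q_p$, consider the tuples $(x_1,\ldots,x_k)$ of pairwise nonconjugate eigenvalues of $A_n$ with $\Q_p(x_i)=K_i$. Their expected counting measure has a continuous density $\rho^{(n)}_{K_1,\ldots,K_k}$ on the set of such tuples, with respect to the Haar probability measure on $\mathcal{O}_{K_1}\times\cdots\times\mathcal{O}_{K_k}$. Our objects of study are the \emph{limiting correlation functions}:
\begin{align*}
\rho_{K_1,\ldots,K_k}:=\lim_{n\to\infty}\rho^{(n)}_{K_1,\ldots,K_k}.
\end{align*}

Ellenberg, Jain and Venkatesh \cite{EJV2011} proposed eigenvalues of $p$-adic random matrices as a model for the zeros of $p$-adic $L$-functions, and asked whether the model also predicts the finer distribution of the zeros. Knospe, Shen and Van Peski \cite{KSVP2026} have since made this a precise conjecture and tested it numerically. The correlation functions were introduced by Shen and Van Peski \cite{SVP2026}, who proved that the limits exist and reduced them to orbital integrals and to expectations of $|\det Z(A_n)|$ for polynomials $Z$. Using Fulman's diagonalization \cite{Ful2001} of a Markov chain connected with the Rogers--Ramanujan identities, they obtained the pair correlation on $\Z_p$.

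\begin{theorem}[Shen--Van Peski]\label{th:SVP}
For distinct $x,y\in\Z_p$,
\begin{align}\label{eq:SVP}
\rho_{\Q_p,\Q_p}(x,y)=\sum_{j\ge1}(-1)^{j-1}(1+p^{-j})\,p^{-\binom j2}|x-y|^{j^2}.
\end{align}
\end{theorem}

They also evaluated $\rho_K$ for quadratic $K$, and noted that they have no exact formulas beyond $\Z_p$ and quadratic extensions. In higher degree there are the estimates of \cite{SVP2026,She2026a} and an exact count of the eigenvalues that are uniformizers of totally ramified fields \cite{KSVP2026}. But already for cubic fields, the numerical tests in \cite{KSVP2026} rely on upper and lower bounds. The following problem thus remains; by Shen's universality theorem \cite{She2026b}, its answer is relevant beyond the Haar measure.

\begin{problem}\label{pr:main}
Find exact formulas for $\rho_{K_1,\ldots,K_k}$ for arbitrary finite extensions $K_1,\ldots,K_k$ of $\Q_p$.
\end{problem}

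We solve Problem \ref{pr:main} with no restriction on $p$ or on the fields. We write $\zeta_j:=e^{2\pi\sqrt{-1}/j}$ and, for $0\le n\le\infty$,
\begin{align*}
(z;q)_n:=\prod_{i=0}^{n-1}(1-zq^i).
\end{align*}

The position of the points $x_i$ is recorded by the tree of MacLane's key polynomials, which we recall fully in Section \ref{sec:pre}. Its vertices, called \emph{cells}, are sets
\begin{align*}
D=\{\theta\in\overline{\Z}_p: v(\phi_D(\theta))>\lambda_D\},
\end{align*}
where $\phi_D\in\Z_p[X]$ is monic and irreducible, of degree $m_D$. The field $K_D:=\Q_p[X]/(\phi_D)$ has ramification index $e_D$ and residue field $k_D$ of size $1/q_D$, and $\Z_p[X]/(\phi_D)$ has index $p^{\delta_D}$ in its ring of integers. Regarding polynomials $c_i$ of degree less than $m_D$ as elements of $K_D$, we put
\begin{align*}
\xi_D\Big(\sum_i c_i\phi_D^i\Big):=\min_i\{v(c_i)+i\lambda_D\}.
\end{align*}
There is one \emph{root cell} for each monic irreducible polynomial over $\mathbb{F}_p$; here $\phi_D$ is a lift of that polynomial and $\lambda_D=0$. The \emph{slope} of $\theta\in D$ is $e_D(v(\phi_D(\theta))-\lambda_D)$. The points of slope $\nu=b/a$, written in lowest terms, split into cells $D'$, each of which satisfies
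\begin{align}\label{eq:child}
m_{D'}=arm_D,\qquad e_{D'}=ae_D,\qquad q_{D'}=q_D^r,\qquad \lambda_{D'}=ar(\lambda_D+\nu/e_D)
\end{align}
for some $r\ge1$. We call $D'$ a \emph{child of $D$ of type $(\nu,r)$}.

We attach to every cell a power series $F_D(u)=\sum_{d\ge0}F_{D,d}u^d$. For a root cell, $F_D(u):=(uq_D;q_D)_\infty$. If $D'$ is a child of $D$ of type $(\nu,r)$, with $\nu=b/a$, put $q:=q_D$ and
\begin{align*}
\sigma(N):=\frac{\nu N(N+1)}{2}+\frac{(a-1)N}{2a}\qquad(N\in\Z).
\end{align*}
For an array $\bd=(d_{ij})_{0\le i<a,\,0\le j<r}$ of nonnegative integers with sum $|\bd|$, let $z_{ij}:=\zeta_a^iq^{-d_{ij}/a}$ and
\begin{align}\label{eq:c}
c(\bd):=\prod_{i,j}F_{D,d_{ij}}\big(\zeta_a^{-bi}\zeta_{ar}^{j}\big)^{d_{ij}}q^{\sigma(-d_{ij})}\prod_{j}\prod_{i<i'}\frac{z_{i'j}-z_{ij}}{\zeta_a^{i'}-\zeta_a^{i}}.
\end{align}
Then $F_{D'}$ is given by
\begin{align}\label{eq:F-rec}
F_{D'}(u^{ar})=\sum_{\bd}c(\bd)u^{|\bd|};
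\end{align}
we shall see that only powers of $u^{ar}$ survive on the right. Finally, for $0<\alpha,\beta\le1$, put
\begin{align}\label{eq:Phi}
\Phi_N(\alpha,\beta):=\frac{(1-\alpha^a)(1-\beta)}{(1-\alpha^a\beta^aq^N)(1-\beta q^{N/a})}\sum_{|\bd|=N}c(\bd)\prod_{i=0}^{a-1}\frac{z_{i0}-\alpha\beta q^{N/a}}{z_{i0}-\alpha}.
\end{align}
The singularities at $\alpha=1$ and $\beta=1$ are removable, and $\Phi_0=1$.

Now let $\cT$ be a finite set of cells that is closed under taking parents. For nonnegative real numbers $\bs=(s_C)_{C\in\cT}$, define the \emph{joint moment}:
\begin{align*}
\cM_\cT(\bs):=\lim_{n\to\infty}\E\prod_{C\in\cT}|\det\phi_C(A_n)|^{s_C}.
\end{align*}
Our main result removes the cells of $\cT$ one at a time.

\begin{theorem}\label{th:moment}
If $\cT$ consists of root cells, then
\begin{align}\label{eq:roots}
\cM_\cT(\bs)=\prod_{C\in\cT}\frac{(q_C;q_C)_\infty}{(q_C^{1+s_C};q_C)_\infty}.
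\end{align}
Otherwise, choose a nonroot cell $D'\in\cT$ that has no child in $\cT$ and no sibling of larger slope in $\cT$. Let $D$ be its parent, and keep the notation above. Then
\begin{align}\label{eq:moment}
\cM_\cT(\bs)=\sum_{N\ge0}\Phi_N\big(q^{s_D/a},q^{rs_{D'}}\big)\,\Omega_N(\bs)\,\cM_{\cT\setminus\{D'\}}\big(\bs^{(N)}\big),
\end{align}
where $\bs^{(N)}$ is obtained from $\bs$ by deleting $s_{D'}$ and replacing $s_D$ with $s_D+ars_{D'}+N$, and
\begin{align*}
\Omega_N(\bs):=q^{\sigma(N)}\,p^{N\delta_D-m_D\lambda_D\binom{N+1}{2}-Nm_D\sum_{C\in\cT}s_C\xi_{D'}(\phi_C)}.
\end{align*}
The multiple series obtained by iterating \eqref{eq:moment} converges absolutely.
\end{theorem}

A cell $D'$ as required can always be found among the cells of $\cT$ farthest from the roots. Moreover, any finite set of monic irreducible polynomials in $\Z_p[X]$ can be included among the key polynomials (Lemma \ref{le:finite}). Hence the next theorem answers Problem \ref{pr:main}.

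\begin{theorem}\label{th:corr}
Let $x_i\in\mathcal{O}_{K_i}$ generate $K_i$, and assume that the minimal polynomials $Z_1,\ldots,Z_k$ are distinct. Choose the key polynomials so that $Z_i=\phi_{D_i}$, and let $\cT$ consist of the cells $D_i$ and their ancestors. Put $s_C=1$ if $C$ is one of the $D_i$, and $s_C=0$ otherwise. Then
\begin{align}\label{eq:corr}
\rho_{K_1,\ldots,K_k}(x_1,\ldots,x_k)=|\disc(Z_1\cdots Z_k)|^{1/2}\,\cM_\cT(\bs)\prod_{i=1}^k\frac{-F_{D_i,1}\,|\disc K_i|^{1/2}}{q_{D_i}}.
\end{align}
\end{theorem}

When $\cT$ has only two cells, the answer can be written out directly.

\begin{theorem}\label{th:closed}
Let $q=1/p$, $[K:\Q_p]=\ell\ge2$ and $x\in\mathcal{O}_K$. Let $x_0\in\Z_p$ be such that $0<\nu:=v(x-x_0)<\infty$. For $\bd=(d_0,\ldots,d_{\ell-1})\in\Z_{\ge0}^\ell$ with sum $N$, define $\kappa(\bd)$ and $\Pi(\bd)$ in the following two cases.
\begin{enumerate}
\item[(i)] If $K$ is unramified and the residue of $(x-x_0)/p^\nu$ generates its residue field, put
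\begin{align*}
\kappa(\bd):=\prod_{i=0}^{\ell-1}\frac{(-\zeta_\ell^{i})^{d_i}q^{(\nu+1)\binom{d_i}{2}}}{(q;q)_{d_i}},\qquad \Pi(\bd):=1-q^\ell.
\end{align*}
\item[(ii)] If $\nu=b/\ell$ in lowest terms, put $z_i:=\zeta_\ell^iq^{-d_i/\ell}$ and
\begin{align*}
\kappa(\bd)&:=\prod_{i=0}^{\ell-1}\frac{(-\zeta_\ell^{-bi})^{d_i}q^{(\nu+1)\binom{d_i}{2}}}{(q;q)_{d_i}}\prod_{0\le i<i'<\ell}\frac{z_{i'}-z_i}{\zeta_\ell^{i'}-\zeta_\ell^i},\\
\Pi(\bd)&:=\ell(1-q)\prod_{i=1}^{\ell-1}\frac{z_i-q^{1+N/\ell}}{z_i-1}.
\end{align*}
\end{enumerate}
In both cases $\rho_K(x)=|\disc K|\,\varrho(\nu)$, where
\begin{align}\label{eq:closed}
\varrho(\nu):=-q^{\nu\binom\ell2}\Bigg(\sum_{|\bd|=\ell}\kappa(\bd)\Bigg)\sum_{\substack{d_1,\ldots,d_{\ell-1}\ge0\\ d_0=0}}q^{\nu\binom{N+1}{2}+(\nu\ell+1)N}(q;q)_{N+\ell-1}\,\kappa(\bd)\,\Pi(\bd).
\end{align}
\end{theorem}

This settles every field of prime degree, and in particular the cubic fields.

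\begin{corollary}\label{co:prime}
Let $\ell=[K:\Q_p]$ be prime, possibly equal to $p$. As $n\to\infty$, the expected number of eigenvalues of $A_n$ in $K\setminus\Q_p$ tends to
\begin{align*}
\begin{cases}
\displaystyle(1-q^{\ell-1})\Big(1+\sum_{\nu\ge1}q^{(\ell-1)\nu}\varrho(\nu)\Big), & \text{if $K$ is unramified},\\[12pt]
\displaystyle|\disc K|\,(1-q)\sum_{b\ge1,\ \ell\nmid b}q^{b-\lceil b/\ell\rceil}\varrho(b/\ell), & \text{if $K$ is ramified}.
\end{cases}
\end{align*}
\end{corollary}

The proof has two halves. Sections \ref{sec:child} and \ref{sec:series} show that the eigenvalues in a cell $D$ are governed by the single series $F_D$. For this we collect orbital integrals in a symmetric function and pass from a cell to its children by ring homomorphisms. For tamely ramified elements, this structure is due to Kivinen and Tsai \cite{KT2022}, who built on Waldspurger \cite{Wal1989}. Our integrals run over all polynomials, so we prove what we need without tameness, by a descent in the spirit of DeBacker \cite{DeB2002}. Sections \ref{sec:sum} and \ref{sec:finite} then factor a generating series by slopes, as in Reineke's Harder--Narasimhan recursion \cite{Rei2003}. After a Gaussian rescaling of the kind used in $q$-Lagrange inversion \cite{Gar1981}, one factor satisfies a $q$-difference equation of order $a$, and solving this equation produces \eqref{eq:c} and \eqref{eq:Phi}.

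\section{$p$-Adic prerequisites}\label{sec:pre}

Let $D$ be a cell; we drop the subscript $D$ when there is no ambiguity. Put
\begin{align*}
\cP_{D,N}:=\Big\{\phi^N+\sum_{i<N}c_i\phi^i:\ \deg c_i<m,\ v(c_i)>(N-i)\lambda\Big\},\qquad \cP_D:=\bigcup_{N\ge0}\cP_{D,N}.
\end{align*}
The \emph{height} of $g\in\cP_{D,N}$ is $\hgt_D(g):=e(v(c_0)-N\lambda)$, with $\hgt_D(1)=0$. For rational $\nu\ge0$, let
\begin{align*}
\xi_{D,\nu}\Big(\sum_ic_i\phi^i\Big):=\min_i\{v(c_i)+i(\lambda+\nu/e)\}.
\end{align*}
The following facts are the theory of MacLane \cite{Mac1936} and of Newton polygons of higher order \cite{GMN2012}. See \cite[Sections 1--6]{FGMN2015} for a treatment by graded algebras. Part (iii) is the recursive construction of the cells.

\begin{lemma}[MacLane, Montes]\label{le:ML}
Every cell $D$ has the following properties.
\begin{enumerate}
\item[(i)] Each $\xi_{D,\nu}$ is a valuation on $\Q_p[X]$, and $\xi_D=\xi_{D,0}$ has value group $\frac1e\Z$. For $\nu>0$, the graded algebra of $e\xi_{D,\nu}$ is $k_D[\varpi^{\pm1},\eta]$. Here $k_D[\varpi^{\pm1}]$ is spanned by the initial forms of the polynomials of degree less than $m$, the initial form of $\phi$ is $\varpi^{e\lambda}\eta$, and $\varpi,\eta$ have degrees $1,\nu$.
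\item[(ii)] The set $\cP_D$ consists of the monic polynomials all of whose roots lie in $D$. The slopes of the roots of $g\in\cP_D$ add up to $m\hgt_D(g)$.
\item[(iii)] If $g\in\cP_{D,N}$ is \emph{pure of slope $\nu=b/a$}, meaning that all its roots have slope $\nu$, then $a\mid N$ and $\xi_{D,\nu}(g)=N(\lambda+\nu/e)$. Its initial form is a power of $\varpi$ times a monic polynomial $R_g$ of degree $N/a$ in $\omega:=\eta^a\varpi^{-b}$, with $R_g(0)\neq0$. If $g$ is irreducible, then $R_g$ is a power of an irreducible polynomial.

For each monic irreducible $\psi\neq\omega$ in $k_D[\omega]$, of degree $r$, choose any $\phi_{D'}$ that is pure of slope $\nu$ with $R_{\phi_{D'}}=\psi$. This defines a child $D'$, which satisfies \eqref{eq:child} and $\xi_{D'}=\xi_{D,\nu}$. The set $\cP_{D',N'}$ consists of the pure polynomials $g$ of slope $\nu$ with $R_g=\psi^{N'}$.
\item[(iv)] If $\theta\in D$ has slope greater than $\nu\ge0$, and $h\in\Q_p[X]$ has no root in $D$ of slope greater than $\nu$, then $v(h(\theta))=\xi_{D,\nu}(h)$.
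\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:finite}
Let $g\in\Z_p[X]$ be monic and squarefree. Along an infinite descending chain of cells $C$, the factor of $g$ with roots in $C$ eventually lies in $\cP_{C,0}\cup\cP_{C,1}$. Consequently, any finitely many monic irreducible $Z_i\in\Z_p[X]$ can be included among the key polynomials.
\end{lemma}

\begin{proof}
The factor stabilizes, say to $g^*\neq1$. Then $m_C$ is bounded and stabilizes too, so that $g^*\in\cP_{C,N}$ with $N$ fixed, and $\lambda_C\to\infty$ by \eqref{eq:child}. Hence $g^*-\phi_C^N\to0$, which forces $N=1$ as $\disc g^*\neq0$.

For the second claim, take for $\phi_C$ one of the $Z_i$ whenever some $Z_i$ lies in $\cP_{C,1}$, and follow a given $Z_i$ down the tree. Once it lies in $\cP_{C,1}$, every further cell uses a new $Z_j$. So the descent stops, at a cell whose key polynomial is $Z_i$.
\end{proof}

Let $dg$ be the Haar probability measure on the monic polynomials of a given degree in $\Z_p[X]$. Multiplication $(g,h)\mapsto gh$ has Jacobian $|\Res(g,h)|$. On $\cP_{D,N}$ we define $d_Dg$ by
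\begin{align}\label{eq:dD}
dg=p^{N\delta-m\lambda\binom{N+1}{2}}\,d_Dg.
\end{align}
The constant is the volume of the lattice $\{h:\deg h<Nm,\ \xi_D(h)\ge N\lambda\}$. Since $\sum_{j=1}^N\lceil j\nu\rceil=\sigma(N)$ when $a\mid N$, comparing this lattice with the one for a child $D'$ of slope $\nu$ gives
\begin{align}\label{eq:dD-child}
d_Dg=q^{\sigma(N)}\,d_{D'}g\qquad\text{on }\cP_{D'}\cap\cP_{D,N}.
\end{align}
Suppose that $g_1\in\cP_{D,N_1}$ is pure of slope $\nu$, that the roots of $g_2\in\cP_{D,N_2}$ have slopes at least $\nu$, and that no child contains roots of both. By Lemma \ref{le:ML}(iv), applied to $D$ and to its children,
\begin{align}\label{eq:dD-prod}
|\Res(g_1,g_2)|=p^{-m\lambda N_1N_2}q^{\nu N_1N_2},\qquad d_D(g_1g_2)=q^{\nu N_1N_2}\,d_Dg_1\,d_Dg_2.
\end{align}
We also record that, for all integers $N_1$ and $N_2$,
\begin{align}\label{eq:sigma}
\sigma(N_1+N_2)=\sigma(N_1)+\sigma(N_2)+\nu N_1N_2.
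\end{align}

For squarefree monic $g\in\Z_p[X]$, let $E_g:=\Q_p[X]/(g)$, with the additive Haar measure for which $\Z_p[X]/(g)$ has volume $1$. If $E_g^\times$ acts on a set with compact open stabilizers, the \emph{mass} of the set is the sum of $1/\vol(\Aut w)$ over representatives $w$ of the orbits, $\Aut w$ being the stabilizer. For an equivariant map with finite fibers, the mass of the source is the mass of the target weighted by the size of the fiber. Let $O(g)$ be the mass of the set of $X$-stable lattices in $E_g$. It is finite by the Jordan--Zassenhaus theorem.

\begin{lemma}[Weyl integration formula]\label{le:Weyl}
For measurable $\Theta\ge0$ on $\Mat_n(\Z_p)$, invariant under conjugation by $\GL_n(\Z_p)$,
\begin{align*}
\frac{\E\,\Theta(A_n)}{(p^{-1};p^{-1})_n}=\int\sum_L\frac{\Theta(X|_L)}{\vol(\Aut L)}\,dg,
\end{align*}
where $L$ runs over the $E_g^\times$-classes of $X$-stable lattices in $E_g$. In particular, the characteristic polynomial of $A_n$ has density $(p^{-1};p^{-1})_nO(g)$.
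\end{lemma}

\begin{proof}
Send a matrix $A$ with a cyclic vector $y$ to its characteristic polynomial $g$ and the matrix $\gamma=(y,Ay,\ldots,A^{n-1}y)$. This is a $\GL_n$-equivariant isomorphism of schemes over $\Z$, so $dA\,dy=|\det\gamma|\,d^\times\gamma\,dg$, where $\GL_n(\Z_p)$ has volume $(p^{-1};p^{-1})_n$. The pair $(A,y)$ is integral exactly when $L=\gamma^{-1}\Z_p^n\subset E_g$ is $X$-stable and contains $1$, and $|\det\gamma|=1/\vol(L)$. Decomposing a lattice $L_0$ into orbits of $\Aut L_0$ shows that the sum of $1/\vol(L)$ over the lattices $L\ni1$ in its class is $1/\vol(\Aut L_0)$.
\end{proof}

Sections \ref{sec:pre}--\ref{sec:series} remain valid over a finite unramified extension of $\Q_p$, with $p$ replaced by the size of the residue field in volumes and absolute values. The \emph{model} of a cell $D$ is the root cell with $\phi=X$ over the unramified extension with residue field $k_D$.

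\section{Passing from a cell to its children}\label{sec:child}

Fix $D$ and a squarefree $g\in\cP_{D,N}$. For rational $\nu\ge0$, a \emph{$\nu$-norm} is a map $w\colon E_g\to\R\cup\{\infty\}$, infinite exactly at $0$, such that $w(y+y')\ge\min\{w(y),w(y')\}$ and
\begin{align}\label{eq:norm}
w(hy)\ge e\xi_{D,\nu}(h)+w(y)\qquad(h\in\Q_p[X]).
\end{align}
Suppose that an operator raises $w$ by at least $t\in\Q$ and that all its eigenvalues have valuation $t/e$. Then it raises $w$ by exactly $t$, because one of its powers, divided by a power of $p$, preserves each lattice $\{w\ge t'\}$ and has unit determinant. By Lemma \ref{le:ML}(iv), condition \eqref{eq:norm} is therefore equivalent to
\begin{align*}
w(cy)=ev(c)+w(y)\quad(\deg c<m),\qquad w(\phi y)\ge e\lambda+\nu+w(y).
\end{align*}

The groups $\gr^t:=\{w\ge t\}/\{w>t\}$ form a module $\gr$ over the graded algebra of $e\xi_{D,\nu}$. We call $t$ a \emph{jump} if $\gr^t\ne0$. Writing $\len U:=\log_{1/q}\#U$, we have $\sum_{0\le t<1}\len\gr^t=N$. For $\nu>0$, the module $\gr$ is thus free of rank $N$ over $k_D[\varpi^{\pm1}]$, and we say that $w$ has \emph{type} $\bt\in\R^N$ if it has a homogeneous basis of degrees $t_1,\ldots,t_N$.

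Assume now that either $\nu=0$ and $a=1$, or $g$ is pure of slope $\nu=b/a$. In the second case $\eta$ acts bijectively on $\gr$. Let $L_\nu:=\{h:\deg h<Nm,\ \xi_{D,\nu}(h)\ge0\}\subset E_g$, so that
\begin{align}\label{eq:index}
\vol(L_\nu)=\vol(L_0)\prod_{i=0}^{N-1}q^{-\lfloor i\nu\rfloor}.
\end{align}
We define
\begin{align*}
\bO_{D,\nu}(g):=\sum_w\frac{\vol(L_\nu)}{\vol(\Aut w)}\sum_{\gr^0=U_0\supseteq U_1\supseteq\cdots}\ \prod_{i\ge1}\sx_i^{\len(U_{i-1}/U_i)}.
\end{align*}
Here $w$ runs over the classes of $\nu$-norms with values in $\frac1a\Z$, and the $U_i$ are submodules over the degree-zero part of the graded algebra, with $U_i=0$ for large $i$. That ring is a polynomial ring in one variable over a finite field. As the Hall algebra is commutative \cite[Chapter II]{Mac1995}, $\bO_{D,\nu}(g)$ lies in the part $\Lambda_{N/a}$ of degree $N/a$ of the ring $\Lambda$ of symmetric functions over $\C$.

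The graded algebra acts on $\gr$ through a ring with a unit of degree $1/a$, so chains in $\gr^0$ correspond to chains of graded submodules of $\gr$. Such a chain refines $w$. Hence, for any fixed $0\le t_1<\cdots<t_j<1/a$:
\begin{enumerate}
\item[($*$)] the coefficient of $\sx_1^{l_1}\cdots\sx_j^{l_j}$ in $\bO_{D,\nu}(g)$, where $\sum l_i=N/a$, is $\vol(L_\nu)$ times the mass of the $\nu$-norms with $\len\gr^{t_i}=l_i$ for all $i$.
\end{enumerate}

\begin{lemma}\label{le:wall}
For $\nu=b/a>0$ there is a linear map $\varphi_\nu\colon\Lambda\to\Lambda$, sending $\Lambda_M$ to $\Lambda_{aM}$ and depending only on $\nu$ and $q_D$, such that
\begin{align*}
\bO_{D,0}(g)=\varphi_\nu\big(\bO_{D,\nu}(g)\big)
\end{align*}
for every squarefree $g\in\cP_D$ that is pure of slope $\nu$.
\end{lemma}

\begin{proof}
Let $g\in\cP_{D,N}$, and let $0=\nu_0<\nu_1<\cdots<\nu_I=\nu$ be the fractions in $[0,\nu]$ with denominator at most $N$. For rational $\nu'>0$, a \emph{pattern at $\nu'$} is the set of $\nu'$-norms of a given type for which $\eta$ is injective on $\gr^t$ for all $t$ in a given subset of $\R/\Z$. All choices below can be made independently of $g$, and of $D$ once $q_D$ is fixed.

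\emph{Step 1: leaving $\nu_i$, where $i<I$.} For a $\nu_i$-norm $w$, the initial form $\bar\phi$ of $\phi$ is nilpotent on $\gr$, since all slopes exceed $\nu_i$. Call the numbers $\len(\ker\bar\phi^j\cap\gr^t)$ the \emph{Jordan data} of $w$. If $i\ge1$, they determine the graded module $\gr$ up to isomorphism. For $y\ne0$, let $j(y)$ be the least $j$ such that $\bar\phi^j$ kills the class of $y$ in $\gr^{w(y)}$. For small rational $\epsilon>0$, the function $w(y)-\epsilon j(y)$ is a $(\nu_i+\epsilon)$-norm. Its graded piece in degree $t-j\epsilon$ is the degree $t$ part of $\ker\bar\phi^j/\ker\bar\phi^{j-1}$, and $\eta$ is injective on this piece when $j\ge2$. Conversely, take a $(\nu_i+\epsilon)$-norm of this type with this injectivity, and round each value $t-j\epsilon$ up to $t$. We get a $\nu_i$-norm and a filtration of its $\gr$, and the injectivity forces this to be the filtration by the $\ker\bar\phi^j$. So the $\nu_i$-norms with given Jordan data are in equivariant bijection with a pattern at $\nu_i+\epsilon$.

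\emph{Step 2: reaching $\nu_{i+1}$.} Consider a pattern of type $\bt$ at $\nu'\in(\nu_i,\nu_{i+1})$. In $\R^{N+1}$, with coordinates $(t_1,\ldots,t_N,\mu)$, take the arrangement of hyperplanes
\begin{align*}
t_j-t_l\in\Z\quad(j\neq l),\qquad t_j-t_l+\mu\in\Z\quad(\text{all }j,l),
\end{align*}
and the closure of the face containing $(\bt,\nu')$. On this polyhedron $\mu$ is bounded, and its maximum is attained on an intersection of hyperplanes on which $\mu$ is constant. Some cycle of at most $N$ of the equations then determines $\mu$, so the maximum has denominator at most $N$. By convexity, the polyhedron contains a point $(\bt^*,\nu_{i+1})$.

Moving $\bt$ to $\bt^*$ defines a weakly increasing map $t\mapsto t^*$ on the jumps, commuting with integer translations. For two jumps, $t'\ge t+\nu'$ implies $t'^*\ge t^*+\nu_{i+1}$, and the same holds with $\le$. Composition with this map thus turns a norm $w$ of the pattern into a $\nu_{i+1}$-norm $w^*$ of type $\bt^*$. To recover $w$ from $w^*$, we must choose a flag of $k_D$-subspaces of prescribed dimensions in each graded piece of $w^*$, compatibly with $\varpi$. The lattices $\{w\ge t+\nu'\}$ and $\{w>t+\nu'\}$ lie between $\{w^*>t^*+\nu_{i+1}\}$ and $\{w^*\ge t^*+\nu_{i+1}\}$. So each condition defining the pattern involves only a map $\eta\colon\gr^{t^*}\to\gr^{t^*+\nu_{i+1}}$ and the flags in its source and target. The number of $w$ above $w^*$ therefore depends only on the isomorphism class of the graded module of $w^*$.

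Start with a coefficient of $\bO_{D,0}(g)/\vol(L_0)$, read as a mass by ($*$), and alternate Steps 1 and 2, each time splitting the norms according to their Jordan data. The coefficient becomes a finite linear combination of masses of $\nu$-norms of fixed type, weighted by the number of flags counted in the last application of Step 2.

\emph{Step 3: the weight at $\nu$.} Now $\eta$ is bijective, and the weight is a product over the cosets $t+\frac1a\Z$ of jumps. For one coset, transport $\gr^{t+j\nu}$ to $U:=\gr^t$ by $\eta^{-j}$, for $0\le j\le a$. The factor counts sequences $\cF_0,\ldots,\cF_a$ of flags of prescribed dimensions in $U$, where each consecutive pair satisfies a $\GL(U)$-invariant condition and $\cF_a=\omega^{-1}\cF_0$. It thus equals $\sum_\cF B(\cF,\omega^{-1}\cF)$ for a $\GL(U)$-invariant kernel $B$. As a function of $\omega\in\GL(U)$, this is a linear combination of the irreducible characters that occur in the permutation representation on complete flags. By Steinberg \cite{Ste1951}, these are linear combinations of the permutation characters on partial flags, which count chains of $\omega$-stable subspaces of $U$. A $\nu$-norm with such chains is again a $\nu$-norm, with more jumps. By ($*$), the weighted mass is a linear combination of coefficients of $\bO_{D,\nu}(g)/\vol(L_\nu)$. In view of \eqref{eq:index}, this proves the lemma.
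\end{proof}

\begin{lemma}\label{le:mult}
We have $O(g_1g_2)=O(g_1)O(g_2)$ whenever $g_1g_2$ is squarefree, and each $\varphi_\nu$ is a ring homomorphism.
\end{lemma}

\begin{proof}
As $\varphi_\nu$ depends only on $\nu$ and $q_D$, we may work in the model, where $\phi=X$, $e=1$ and $\lambda=0$. Let $g_1,g_2$ have degrees $N_1,N_2$, and assume that $\nu=0$ or that both are pure of slope $\nu$. A norm on $E_{g_1}\times E_{g_2}$ has a restriction $w_1$ to $E_{g_1}$ and a quotient $w_2$ on $E_{g_2}$, and the lengths of the graded pieces add. Let $\cH$ be the space of linear maps $E_{g_2}\to E_{g_1}$, and $\cH_t$ the lattice of those that raise the norm by at least $t$. The norms inducing $(w_1,w_2)$ are
\begin{align*}
\min\{w_1(y_1+\gamma y_2),w_2(y_2)\},\qquad\gamma\in\cH/\cH_0.
\end{align*}
Such a norm is a $\nu$-norm exactly when $w_1,w_2$ are $\nu$-norms and $X\gamma-\gamma X\in\cH_\nu$. Since $\cH_\nu=X\cH_0$ for $\nu>0$, there are $q^{\nu N_1N_2}|\Res(g_1,g_2)|^{-1}$ choices of $\gamma$. On the other hand, by \eqref{eq:index}, the lattice $L_\nu$ of $g_1g_2$ has $q^{-\nu N_1N_2}|\Res(g_1,g_2)|$ times the volume of the product of the lattices $L_\nu$ of $g_1$ and $g_2$. Hence, in the model,
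\begin{align}\label{eq:model-mult}
\bO_{D,\nu}(g_1g_2)=\bO_{D,\nu}(g_1)\,\bO_{D,\nu}(g_2).
\end{align}
The same count with $\nu=0$ and integer-valued norms applies to arbitrary coprime $g_1,g_2$, and shows that $O$ is multiplicative.

It now suffices to show that the $\bO_{D,\nu}(g)$ span $\Lambda$. Given $M\ge1$, choose $i\ge0$ and $0\le j<a$ with $ai+bj=abM+1$, and let $g=(X^a-p^b)^M-\varepsilon p^iX^j$ for a unit $\varepsilon$. A root $\theta$ has valuation $\nu$, and $\theta^a/p^b-1$ has valuation $1/(aM)$. So $E_g$ is a totally ramified field whose ring of integers is generated by $\theta^a/p^b$. The lattices $\{w\ge t\}$ of a $\nu$-norm are thus fractional ideals. There is one class of $\nu$-norms with values in $\frac1a\Z$, and its $\gr^0$ has exactly one submodule of each length. So $\bO_{D,\nu}(g)$ is a nonzero multiple of the complete symmetric function of degree $M$. Varying $\varepsilon$ and using \eqref{eq:model-mult}, we obtain all products of these functions, and they span $\Lambda$.
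\end{proof}

For squarefree $g\in\cP_D$, let $\bO_D(g)$ be the product of $\bO_{D,0}(g_i)$ over the irreducible factors $g_i$ of $g$. In a model this is $\bO_{D,0}(g)$, by \eqref{eq:model-mult}. Let $\mathsf{p}_r\colon\Lambda\to\Lambda$ be the substitution $\sx_i\mapsto\sx_i^r$. If $D'$ is a child of type $(\nu,r)$ and $g\in\cP_{D'}$, then by \eqref{eq:norm}, multiplication by $a$ identifies the $\nu$-norms for $D$ with the $0$-norms for $D'$. Thus $\bO_{D,\nu}(g)=\mathsf{p}_r\bO_{D',0}(g)$, and Lemmas \ref{le:wall} and \ref{le:mult} give
\begin{align}\label{eq:O-child}
\bO_D(g)=\varphi_\nu\mathsf{p}_r\bO_{D'}(g)\qquad(g\in\cP_{D'}).
\end{align}
Define ring homomorphisms $\chi_D\colon\Lambda\to\C$ by evaluation at $(1,0,0,\ldots)$ for a root cell, and by $\chi_{D'}:=\chi_D\varphi_\nu\mathsf{p}_r$ for a child. Then, for all cells,
\begin{align}\label{eq:chi}
O(g)=\chi_D(\bO_D(g))\qquad(g\in\cP_D).
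\end{align}
If $g\in\cP_{D,1}$, then $L_0$ is the ring of integers of $E_g$, and the $0$-norms are the translates of $ev$. Therefore
\begin{align}\label{eq:N=1}
\bO_D(g)=\frac{\sx_1+\sx_2+\cdots}{1-q_D}\qquad(g\in\cP_{D,1}).
\end{align}

\section{One series for each cell}\label{sec:series}

We next integrate $\bO_D$ over the polynomials of bounded height.

\begin{theorem}\label{th:height}
For every cell $D$ and every $0\le j\le\infty$, with $q=q_D$,
\begin{align}\label{eq:height}
\sum_{N\ge0}u^N\int_{g\in\cP_{D,N},\ \hgt_D(g)\le j}\bO_D(g)\,d_Dg=\prod_{i\ge1}\frac1{(u\sx_iq;q)_j}.
\end{align}
\end{theorem}

We treat the models first, and then show that the integrals are the same for all cells with a given $q_D$.

\begin{proof}[Proof for a model]
We may assume that $j<\infty$. By Lemma \ref{le:Weyl}, the $N$th integral is $1/(q;q)_N$ times an integral over the $N\times N$ matrices $A$ with nilpotent reduction and $v(\det A)\le j$. The integrand is the generating function for chains of submodules of the $k_D[[X]]$-module $U$ defined by the reduction.

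Suppose that the reduction has corank $l$. Taking a Schur complement, we see that $v(\det A)-l$ is distributed as the valuation of the determinant of a Haar random $l\times l$ matrix, which has the classical generating function $(q;q)_l/(tq;q)_l$. So $v(\det A)\le j$ with conditional probability $(q^{j-l+1};q)_l$. This is also the probability that $j$ random elements generate $U$. The reduction defines a given $U$ with probability $(q;q)_N/\#\Aut U$. Hence the integral is $q^{jN}$ times the generating function for descending chains of submodules of $k_D[[X]]^j$ that end in colength $N$.

Every member of such a chain is free of rank $j$, and by the Hermite normal form its submodules are counted by colength with the series $\prod_{l=0}^{j-1}(1-tq^{-l})^{-1}$. Setting $t=u\sx_iq^j$ and multiplying over $i$ gives \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof for an arbitrary cell]
Say that $g\in\cP_{D,N}$ has \emph{depth at most $t$} if $N\le1$, or if $t\ge1$ and $g$ is a product of polynomials from distinct children of $D$, each of depth at most $t-1$ in its cell. We claim that the integrals in \eqref{eq:height}, restricted to depth at most $t$, depend only on $q$, $N$, $j$ and $t$.

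For $N\le1$ this follows from \eqref{eq:N=1}. For $N\ge2$, split the domain according to the degree of the factor in each child; these degrees determine the height. By \eqref{eq:dD-child}, \eqref{eq:dD-prod} and \eqref{eq:O-child}, each piece is a power of $q$ times a product of images under $\varphi_\nu\mathsf{p}_r$ of integrals of depth at most $t-1$ over children. The power of $q$ depends only on the types and the multiplicities, and the number of children of a given type depends only on $q$. The claim follows by induction on $t$.

By Lemma \ref{le:finite}, a squarefree polynomial that is divisible by none of the countably many key polynomials has finite depth. The coefficients of $\bO_D(g)$ are nonnegative. By monotone convergence, the integrals for $D$ equal those for its model.
\end{proof}

From now on we take
\begin{align}\label{eq:F-def}
F_D(u):=\chi_D\Big(\prod_{i\ge1}(u\sx_iq_D;q_D)_\infty\Big)
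\end{align}
as the definition of $F_D$. For root cells this is $(uq_D;q_D)_\infty$, and Theorem \ref{th:F-rec} will show that \eqref{eq:F-rec} holds, so that the two definitions agree. Applying $\chi_D$ to \eqref{eq:height} and \eqref{eq:N=1}, we get
\begin{align}\label{eq:height-F}
\sum_{N\ge0}u^N\int_{g\in\cP_{D,N},\ \hgt_D(g)\le j}O(g)\,d_Dg=\frac{F_D(uq_D^j)}{F_D(u)},\qquad O(\phi_D)=-\frac{F_{D,1}}{q_D}.
\end{align}

Fix a slope $\nu=b/a$, write $q=q_D$, and put $G(u):=\chi_D\varphi_\nu\prod_i(u\sx_iq;q)_\infty$. For a child $D'$ of type $(\nu,r)$, the definition of $\chi_{D'}$ gives
\begin{align}\label{eq:F-norm}
F_{D'}(u^r)=\chi_D\varphi_\nu\prod_{i,l\ge1}\big(1-(u\sx_iq^l)^r\big)=\prod_{j=0}^{r-1}G(\zeta_r^ju).
\end{align}
We combine this with \eqref{eq:dD-child}--\eqref{eq:sigma} and with the Euler product $\prod_{\psi\neq\omega}(1-t^{\deg\psi})^{-1}=(1-t)/(1-t/q)$. The outcome is
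\begin{align}\label{eq:pure}
\sum_{M\ge0}u^Mq^{-\sigma(aM)}\int_{\substack{g\in\cP_{D,aM}\\ \text{pure of slope }\nu}}O(g)\,d_Dg=\prod_{D'\text{ of slope }\nu}\frac1{F_{D'}(u^{r})}=\frac{G(u)}{G(u/q)},
\end{align}
where $r$ varies with $D'$ in the product.

\section{Toward the multisums in Theorem \ref{th:moment}}\label{sec:sum}

Fix $D$ and a child $D'$ of type $(\nu,r)$, with $\nu=b/a$. We write $q=q_D$, $F=F_D$, $\zeta=\zeta_a$ and $W(u)=G(u^a)$. In the ring of formal power series in $u$ and $T$ with $Tu=quT$, let
\begin{align*}
\cA:=\sum_{N,j\ge0}\Big(\int_{g\in\cP_{D,N},\ \hgt_D(g)=j}O(g)\,d_Dg\Big)u^NT^j.
\end{align*}
Define $\cA_{<}$, $\cA_{=}$ and $\cA_{>}$ in the same way, with all slopes of $g$ less than, equal to, and greater than $\nu$, respectively. By \eqref{eq:dD-prod} and \eqref{eq:height-F},
\begin{align*}
\cA_{<}\,\cA_{=}\,\cA_{>}=\cA=F^{-1}(1-T)^{-1}F\,(1-T).
\end{align*}
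Consequently,
\begin{align}\label{eq:L}
\cL:=(1-T)\cA_{>}^{-1}=F^{-1}(1-T)F\,\cA_{<}\,\cA_{=}.
\end{align}
Give $u^NT^j$ the \emph{level} $aj-bN$. Apart from the constant term $1$, the terms of $\cA_<$, $\cA_=$ and $\cA_>$ have negative, zero and positive level. The first expression in \eqref{eq:L} shows that $\cL-1$ has only terms of positive level. The second shows that all levels are at most $a$, and that the part of level $a$ is $-T\cA_=$.

For $\tau\in\C^\times$, let $T$ act on formal Laurent series in $u$ by $u^N\mapsto\tau^aq^Nu^N$. Define also
\begin{align*}
\Gamma_\tau\colon u^N\mapsto q^{\sigma(N)}\tau^{bN}u^N,\qquad\vartheta\colon u^N\mapsto q^{N/a}u^N.
\end{align*}
By \eqref{eq:sigma}, we have $\Gamma_\tau^{-1}u^NT^j\Gamma_\tau=q^{-\sigma(N)}u^N(\tau\vartheta)^{aj-bN}$. Together with \eqref{eq:pure}, this gives
\begin{align}\label{eq:L-tau}
\cL_\tau:=\Gamma_\tau^{-1}\cL\Gamma_\tau=\sum_{l=0}^aP_l(u)(\tau\vartheta)^l,\qquad P_0=1,\qquad\vartheta^{-a}P_a=-\frac{W}{\vartheta^{-1}W},
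\end{align}
for power series $P_l$ that do not depend on $\tau$.

\begin{theorem}\label{th:F-rec}
The series \eqref{eq:F-def} satisfy \eqref{eq:F-rec}.
\end{theorem}

\begin{proof}
Take $\tau=\zeta^i$ with $0\le i<a$. Then $T$ preserves constant terms, so by \eqref{eq:L} the series $F\cdot\cL B$ has constant term zero for every Laurent series $B$. The constant term of $F\cdot\Gamma_\tau B$ is that of $y_iB$, where
\begin{align*}
y_i(u):=\sum_{d\ge0}F_{D,d}\,\zeta^{-bid}q^{\sigma(-d)}u^d.
\end{align*}
Thus $y_i\cdot\cL_\tau B$ has constant term zero for all $B$. In other words, $y_i$ solves the adjoint equation
\begin{align}\label{eq:adjoint}
\sum_{l=0}^a\zeta^{il}\vartheta^{-l}(P_ly_i)=0.
\end{align}

Let $\boldsymbol{y}_l$ be the column $(\zeta^{il}\vartheta^{-l}y_i)_{0\le i<a}$, and let $\Cas:=\det(\boldsymbol{y}_0,\ldots,\boldsymbol{y}_{a-1})$ be the Casoratian. Eliminating $\boldsymbol{y}_0$ by \eqref{eq:adjoint} and \eqref{eq:L-tau}, and using $\prod_i\zeta^i=(-1)^{a-1}$, we find that
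\begin{align*}
\Cas=\frac{W}{\vartheta^{-1}W}\,(-1)^{a-1}\det(\boldsymbol{y}_1,\ldots,\boldsymbol{y}_a)=\frac{W}{\vartheta^{-1}W}\,\vartheta^{-1}\Cas.
\end{align*}
So $\Cas/W$ is fixed by $\vartheta$, and hence equals its constant term $\prod_{i<i'}(\zeta^{i'}-\zeta^i)$. By \eqref{eq:F-norm},
\begin{align}\label{eq:F-W}
F_{D'}(u^{ar})=\prod_{j=0}^{r-1}W(\zeta_{ar}^ju).
\end{align}
Now expand each Casoratian by linearity in its rows. The choice of the term $u^{d_i}$ in row $i$ leaves the Vandermonde determinant of the numbers $\zeta^iq^{-d_i/a}$, and we arrive at \eqref{eq:F-rec}.
\end{proof}

The same Casoratian proves the identity behind \eqref{eq:moment}. For $0<\tau\le1$, let
\begin{align}\label{eq:Y}
Y_\tau(u):=\Gamma_\tau^{-1}\cA_>1=\sum_{N\ge0}u^Nq^{-\sigma(N)}\int_{\substack{g\in\cP_{D,N}\\ \text{slopes}>\nu}}O(g)\,\tau^{a\hgt_D(g)-bN}\,d_Dg.
\end{align}
The integrals converge by \eqref{eq:height-F}, and \eqref{eq:L} gives $\cL_\tau Y_\tau=1-\tau^a$.

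\begin{theorem}\label{th:fusion}
Let $0<\alpha,\beta<1$, and put $\widehat F(u):=F_{D'}(u^{ar})$ and $R_\beta:=(1-\beta)(1-\beta\vartheta)^{-1}\widehat F$. Then
\begin{align}\label{eq:fusion}
R_\beta(u)\,Y_\alpha(u)=\sum_{N\ge0}\Phi_N(\alpha,\beta)\,u^N\,Y_{\alpha\beta q^{N/a}}(u).
\end{align}
\end{theorem}

\begin{proof}
Put $\tau=\alpha\beta$. The operator $\cL_\tau$ sends $u^N$ to $(1-\tau^aq^N)u^N$ plus higher terms, so it is injective on power series. Since $\cL_\tau u^N=u^N\cL_{\tau q^{N/a}}$ as operators, it suffices to prove that
\begin{align}\label{eq:goal}
\cL_\tau(R_\beta Y_\alpha)=\sum_{N\ge0}(1-\tau^aq^N)\,\Phi_N(\alpha,\beta)\,u^N.
\end{align}

Let $S_k:=\sum_{k<l\le a}P_l\cdot(\alpha\vartheta)^lY_\alpha$, so that $S_{-1}=1-\alpha^a$ and $S_a=0$. For $0\le k<a$, define $V_k$ by $S_k=(1-\alpha^a)(\alpha\vartheta)^kV_k$. Summation by parts gives
\begin{align}\label{eq:parts}
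\cL_\tau(R_\beta Y_\alpha)&=\sum_{l=0}^a(S_{l-1}-S_l)\cdot(\beta\vartheta)^lR_\beta\notag\\
&=(1-\alpha^a)(1-\beta)\Big((1-\beta\vartheta)^{-1}\widehat F-\sum_{k=0}^{a-1}(\tau\vartheta)^k(V_k\widehat F)\Big).
\end{align}
To find the $V_k$, put $\Theta_i:=\zeta^i(\alpha\vartheta)^{-1}$. Multiplying \eqref{eq:adjoint} by $Y_\alpha$ shows that $\sum_{l}\Theta_i^l\big(y_i(S_{l-1}-S_l)\big)=0$. The eigenvalues of $\Theta_i$ on power series have modulus greater than $1$, so $1-\Theta_i$ is invertible. A second summation by parts then yields
\begin{align*}
\sum_{k=0}^{a-1}V_k\cdot\zeta^{ik}\vartheta^{-k}y_i=(1-\Theta_i)^{-1}y_i\qquad(0\le i<a).
\end{align*}

This linear system has determinant $\Cas$. We solve it by Cramer's rule, and again expand by linearity in the rows. If the term $u^{d_{i0}}$ is chosen in row $i$, the remaining determinant is the one in Cramer's rule for interpolating $(1-z/\alpha)^{-1}$ at the distinct nodes $z_{i0}$ by a polynomial of degree less than $a$. That polynomial is
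\begin{align*}
Q_{\bd}(z)=\frac1{1-z/\alpha}\Bigg(1-\prod_{i=0}^{a-1}\frac{z_{i0}-z}{z_{i0}-\alpha}\Bigg).
\end{align*}
The denominator $\Cas$ cancels against the factor $j=0$ of \eqref{eq:F-W}, and so
\begin{align*}
V_k\widehat F=\sum_{\bd}c(\bd)\,u^{|\bd|}\,[z^k]Q_{\bd}(z).
\end{align*}
Hence the coefficient of $u^N$ in the large bracket of \eqref{eq:parts} is
\begin{align*}
\sum_{|\bd|=N}c(\bd)\Big(\frac1{1-\beta q^{N/a}}-Q_{\bd}(\tau q^{N/a})\Big)=\frac1{1-\beta q^{N/a}}\sum_{|\bd|=N}c(\bd)\prod_{i=0}^{a-1}\frac{z_{i0}-\tau q^{N/a}}{z_{i0}-\alpha}.
\end{align*}
Comparison with \eqref{eq:Phi} gives \eqref{eq:goal}.
\end{proof}

\section{Finite form of Theorem \ref{th:moment}}\label{sec:finite}

Put $\Psi_{\bs}(g):=\prod_{C\in\cT}|\Res(g,\phi_C)|^{s_C}$. By Lemma \ref{le:Weyl},
\begin{align*}
\cM_\cT(n;\bs):=\frac{\E\prod_{C\in\cT}|\det\phi_C(A_n)|^{s_C}}{(p^{-1};p^{-1})_n}=\int_{\deg g=n}\Psi_{\bs}(g)\,O(g)\,dg.
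\end{align*}
We set $\cM_\cT(n;\bs):=0$ for $n<0$. With this normalization, \eqref{eq:moment} holds before passing to the limit.

\begin{theorem}\label{th:finite}
With $D$ and $D'$ as in Theorem \ref{th:moment}, we have, for every $n\ge0$,
\begin{align}\label{eq:finite}
\cM_\cT(n;\bs)=\sum_{N\ge0}\Phi_N\big(q^{s_D/a},q^{rs_{D'}}\big)\,\Omega_N(\bs)\,\cM_{\cT\setminus\{D'\}}\big(n-Nm_D;\bs^{(N)}\big).
\end{align}
\end{theorem}

\begin{proof}
Both sides are continuous in $\bs$, so we may assume that $\alpha:=q^{s_D/a}$ and $\beta:=q^{rs_{D'}}$ are less than $1$. Write $m=m_D$ and $\xi=\xi_{D'}$. Let $D_>$ be the set of points of $D$ of slope greater than $\nu$. We factor $g=g_1g_2h$, where $g_1$ has its roots in $D'$, $g_2$ has its roots in $D_>$, and $h$ has no roots in either. Let $\deg g_i=mN_i$.

By the choice of $D'$, among the $\phi_C$ with $C\in\cT$ only $\phi_{D'}$ has a root in $D'$, and only $\phi_D$ has a root in $D_>$. Lemma \ref{le:ML}(iv) and the definition of the height therefore give
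\begin{align*}
|\Res(g_i,h)|&=p^{-mN_i\xi(h)},\\
\Psi_{\bs}(g_1)&=p^{-mN_1\sum_Cs_C\xi(\phi_C)}\,\beta^{\hgt_{D'}(g_1)},\\
\Psi_{\bs}(g_2)&=p^{-mN_2\sum_Cs_C\xi(\phi_C)}\,\alpha^{a\hgt_D(g_2)-bN_2}.
\end{align*}
By \eqref{eq:height-F} for the cell $D'$,
\begin{align*}
\sum_{N_1}u^{N_1}\int O(g_1)\,\beta^{\hgt_{D'}(g_1)}\,d_{D'}g_1=\frac{R_\beta(u)}{\widehat F(u)}.
\end{align*}
We now integrate over $g_1$ and $g_2$, using the multiplicativity of $O$ together with \eqref{eq:dD}--\eqref{eq:sigma} and \eqref{eq:Y}. The result is
\begin{align}\label{eq:split}
\cM_\cT(n;\bs)=\sum_{M\ge0}\Omega_M(\bs)\,J_M(n;\bs)\,[u^M]\frac{R_\beta Y_\alpha}{\widehat F},
\end{align}
where $J_M(n;\bs)$ is the integral of $\Psi_{\bs}(h)\,p^{-mM\xi(h)}O(h)$ over all $h$ as above of degree $n-mM$.

The same computation applies to $\bs^{(N)}$, regarded as a vector with entry $0$ at $D'$. In that case $R_\beta$ becomes $1$ and $\alpha$ becomes $\alpha\beta q^{N/a}$. We have $|\Res(h,\phi_D)|=p^{-m\xi(h)}$, $|\Res(h,\phi_{D'})|=p^{-arm\xi(h)}$ and $\xi(\phi_{D'})=ar\xi(\phi_D)=ar(\lambda_D+\nu/e_D)$. It follows that
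\begin{align*}
J_M\big(n-mN;\bs^{(N)}\big)=J_{M+N}(n;\bs),\qquad\Omega_N(\bs)\,\Omega_M\big(\bs^{(N)}\big)=\Omega_{M+N}(\bs).
\end{align*}
Substituting \eqref{eq:fusion} into \eqref{eq:split} now gives \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moment}]
Suppose first that $\cT$ consists of root cells, and discard those with $s_C=0$. Polynomials from distinct root cells have unit resultant. For $\cT=\emptyset$, the generating function of $\cM_\cT(n;\bs)$ is $1/(u;p^{-1})_\infty$. Hence, by \eqref{eq:height-F}, with $t_C=q_C^{s_C}$,
\begin{align*}
\sum_{n\ge0}\cM_\cT(n;\bs)u^n=\frac1{(u;p^{-1})_\infty}\prod_{C\in\cT}(1-t_C)\sum_{j\ge0}t_C^j\,(u^{m_C}q_C^{j+1};q_C)_\infty.
\end{align*}
The product is entire in $u$, so $\cM_\cT(\bs)$ is its value at $u=1$. Euler's identity $\sum_jt^j/(q;q)_j=1/(t;q)_\infty$ then gives \eqref{eq:roots}.

For the general case, induction with \eqref{eq:F-rec} shows that $F_{D,d}$ grows at most exponentially in $d$. So $\Phi_N(\alpha,\beta)$ grows at most exponentially in $N$, uniformly for $0<\alpha,\beta\le1$. Moreover, uniformly in $n$ and $\bs$,
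\begin{align*}
\Omega_N(\bs)\le p^{N\delta_D}q^{\nu N^2/2},\qquad\cM_\cT(n;\bs)\le\frac1{(p^{-1};p^{-1})_\infty}.
\end{align*}
By induction on the size of $\cT$ and dominated convergence, we may let $n\to\infty$ in \eqref{eq:finite}. The same bounds show that the iterated series converges absolutely.
\end{proof}

The passage from moments to correlation functions is the reduction of Shen and Van Peski \cite{SVP2026}. We repeat it in our normalization.

\begin{proof}[Proof of Theorem \ref{th:corr}]
Put $Z=Z_1\cdots Z_k$. Over $\overline{\Q}_p$, the map $(x_1,\ldots,x_k)\mapsto Z$ is the linear map listing all conjugates of the $x_i$, followed by the map from roots to coefficients. Its Jacobian is therefore $|\disc Z|^{1/2}\prod_i|\disc K_i|^{1/2}$. The map $(Z,h)\mapsto Zh$ has Jacobian $|\Res(Z,h)|=\Psi_{\bs}(h)$. Lemmas \ref{le:Weyl} and \ref{le:mult} thus give
\begin{align}\label{eq:rho-n}
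\rho^{(n)}_{K_1,\ldots,K_k}=(p^{-1};p^{-1})_n\,|\disc Z|^{1/2}\,\cM_\cT(n-\deg Z;\bs)\prod_{i=1}^k|\disc K_i|^{1/2}O(Z_i).
\end{align}
Let $n\to\infty$, and insert the value of $O(Z_i)$ from \eqref{eq:height-F}.
\end{proof}

\section{Extensions of prime degree}

\begin{proof}[Proof of Theorem \ref{th:closed}]
Let $D$ be the root cell with $\phi_D=X-x_0$, so that $F_{D,d}=(-1)^dq^{\binom{d+1}2}/(q;q)_d$. The minimal polynomial $Z$ of $x$ serves as the key polynomial of a child $D'$ of slope $\nu$, with $(a,r)=(1,\ell)$ in case (i) and $(a,r)=(\ell,1)$ in case (ii). We have $s_D=0$ and $s_{D'}=1$. For $|\bd|=N$,
\begin{align*}
c(\bd)=q^{N-\frac{(a-1)N}{2a}}\kappa(\bd),\qquad\Omega_N(\bs)=q^{\sigma(N)+\nu\ell N},\qquad\cM_{\{D\}}\big(\bs^{(N)}\big)=(q;q)_{N+\ell}.
\end{align*}
As $\alpha\to1$ in \eqref{eq:Phi}, only the terms with $d_0=0$ survive, and
\begin{align*}
\Phi_N(1,q^r)=\frac1{1-q^{N+\ell}}\sum_{|\bd|=N,\ d_0=0}c(\bd)\,\Pi(\bd).
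\end{align*}
So $\cM_\cT(\bs)$ is the infinite series in \eqref{eq:closed}.

Next, $F_{D',1}/q^r=q^{(a-1)r/2}\sum_{|\bd|=\ell}\kappa(\bd)$. The elements $(x-x_0)^i/p^{\lfloor i\nu\rfloor}$ with $0\le i<\ell$ form a basis of $\mathcal{O}_K$, whence $\delta_{D'}=\nu\binom\ell2-(a-1)r/2$. Since $|\disc Z|^{1/2}=q^{\delta_{D'}}|\disc K|^{1/2}$, the theorem follows from \eqref{eq:corr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:prime}]
By \eqref{eq:rho-n}, the functions $\rho_K^{(n)}$ are bounded by a constant multiple of the integrable function $\rho_K^{(\ell)}$. So the limit is the integral of $\rho_K$. For $x\in\mathcal{O}_K\setminus\Z_p$, choose $x_0\in\Z_p$ for which $\nu=v(x-x_0)$ is maximal.

If $K$ is ramified, then $\nu=b/\ell$ with $\ell\nmid b$, so case (ii) of Theorem \ref{th:closed} applies. The set of $x$ with a given $b$ has volume $(1-q)q^{b-\lceil b/\ell\rceil}$.

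If $K$ is unramified, then the residue of $(x-x_0)/p^\nu$ lies outside $\mathbb{F}_p$ and so generates the residue field. The set of $x$ with a given $\nu$ has volume $(1-q^{\ell-1})q^{(\ell-1)\nu}$. For $\nu\ge1$, case (i) applies. For $\nu=0$, the minimal polynomial is the key polynomial of a root cell, and \eqref{eq:roots} and \eqref{eq:corr} give $\rho_K(x)=1$.
\end{proof}

\section{The formulas of Shen and Van Peski revisited}

We close by specializing our formulas to the known cases. Let $q=1/p$.

\begin{proof}[Second proof of Theorem \ref{th:SVP}]
If $|x-y|=1$, both sides of \eqref{eq:SVP} equal $1$, the left by \eqref{eq:roots} and \eqref{eq:corr}, and the right by telescoping. Otherwise, take $\phi_D=X-x$ and $\phi_{D'}=X-y$, so that $\nu=v(x-y)$, $a=r=1$ and $\alpha=\beta=q$. Then
\begin{align*}
\Phi_N\Omega_N=\frac{(-1)^Nq^{\binom{N+1}2+\nu(N^2+2N)}}{(q;q)_N}\cdot\frac{(1-q)^2(1-q^{2N+2})}{(1-q^{N+2})(1-q^{N+1})^2},
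\end{align*}
while $\cM_{\{D\}}(\bs^{(N)})=(q;q)_{N+2}$. The remaining factors of \eqref{eq:corr} contribute $q^\nu/(1-q)^2$. Putting $j=N+1$ gives \eqref{eq:SVP}.
\end{proof}

Finally, take $\ell=2$ in Theorem \ref{th:closed}. In case (i), with $\nu=m$, we get
\begin{align*}
\rho_K(x)=\frac{q^m(1+q-2q^{m+1})}{1-q}\sum_{N\ge0}(1-q^{N+1})\,q^{m(N^2+2N)+\binom{N+1}2}.
\end{align*}
In case (ii), with $\nu=m+\frac12$, we get
\begin{align*}
\rho_K(x)=|\disc K|\,\frac{q^m(1-q^{m+1})}{1-q}\sum_{N\ge0}(1-q^{2N+2})\,q^{(m+1)N^2+(2m+1)N}.
\end{align*}
These are the two quadratic densities of \cite{SVP2026}.

\end{document}
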